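\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Isolated singularities in two dimensions\\ below, at and above Trudinger--Moser growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Singular stationary solutions govern existence and uniqueness for planar heat equations with nonlinearities of Trudinger--Moser type. We classify all isolated singularities of nonnegative solutions of $-\Delta u=f(u)$ in two dimensions, when $f$ grows like $e^{u^q}$ with $q>1$, or like an iterated exponential. No symmetry, growth or energy assumption is made on $u$. Every singular solution coincides with a radial one up to an error $O(|x|^\alpha)$, for all $\alpha<1$. Moreover: a) above Trudinger--Moser growth there is exactly one radial singular solution; b) for $q=2$ the singularities are described by an explicit two-parameter family of profiles, periodic in $\log\log(1/|x|)$, and all of these occur; c) for $q<2$ there is a two-parameter family of radial singular solutions with a common leading term. This gives a planar counterpart of the theorems of Gidas--Spruck and Caffarelli--Gidas--Spruck, and it settles the uniqueness problem for radial singular solutions with these nonlinearities.
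\end{abstract}

\section{Introduction}

Let $B\subset\R^2$ be a disc centered at the origin. We study classical solutions of
\begin{equation}\label{eq}
-\Delta u=f(u),\qquad u\ge0\qquad\text{in } B\setminus\{0\},
\end{equation}
where $f(s)$ grows faster than every power of $e^s$. A solution is called \emph{singular} if it is unbounded near the origin. Radial singular solutions which agree near the origin are identified.

Such solutions mark the limit of the local theory for the heat equation $u_t-\Delta u=f(u)$. Ioku, Ruf and Terraneo \cite{IRT} took $f(s)=s^{-3}e^{s^2}$ for large $s$, together with a singular solution $\widetilde u$ which equals $\sqrt{-2\log|x|}$ near the origin. They proved that the initial datum $\mu\widetilde u$ leads to well-posedness if $\mu<1$, to non-uniqueness if $\mu=1$, and to non-existence if $\mu>1$. They also asked about singular solutions for more general nonlinearities. Radial singular solutions have since been constructed for large classes of $f$, see \cite{IKNW,FIRT1,K,KK}.

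These constructions leave open which singularities can occur. Even the uniqueness of the \emph{radial} singular solution is recorded as an open problem in \cite{HM,KK}. In this paper we determine all the singularities. For model nonlinearities the answer is as follows. For $0<\nu<1$ define $\ell>0$ by $\nu\cosh(\ell/2)=1$, and let $V_\nu$ be the $2\ell$-periodic function with
\begin{equation}\label{Vnu}
V_\nu(\xi)=\nu\cosh(\xi/2)\qquad\text{for } |\xi|\le\ell .
\end{equation}
We also set $V_1\equiv1$.

\medskip\noindent
{\bf Theorem A.} {\it Let $f\in C^1([0,\infty))$ be nonnegative, with $f(s)=s^ke^{s^q}$ for large $s$, where $k\in\R$ and $q>1$. Let $u$ be a singular solution of \eqref{eq}, and write $L=-2\log|x|$. Then there is a radial singular solution $U$ such that $u(x)=U(|x|)+O(|x|^\alpha)$ as $x\to0$, for every $\alpha<1$. Furthermore:

\smallskip\noindent
1) {\rm (supercritical growth)} If $q>2$, there is exactly one radial singular solution, and
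\[
f(u(x))=\Big(\frac{4(q-1)}{q^2}+o(1)\Big)\,|x|^{-2}L^{\frac1q-2}.
\]
2) {\rm (critical growth)} If $q=2$, there are $\nu\in(0,1]$ and $c\in\R$ such that
\[
u(x)=\sqrt L\;V_\nu(\log L-c)+o(1).
\]
Every pair $(\nu,c)$ occurs, and exactly one radial solution has $\nu=1$.

\smallskip\noindent
3) {\rm (subcritical growth)} If $q<2$, then $u(x)=(1+o(1))L^{1/q}$, and the radial singular solutions form a two-parameter family.}

\medskip
Thus the threshold function $\widetilde u$ of \cite{IRT} is the only radial solution with its asymptotic behavior. It is, however, surrounded by a continuum of oscillating singular steady states on the same disc, and asymptotically it is their upper envelope.

Section 2 describes the background and states the general results, Theorems \ref{thS} and \ref{thR}. Section 3 collects the tools. In Section 4 we prove the a priori estimates for arbitrary singular solutions, which are the core of the paper. In Section 5 we construct a distinguished radial solution and prove a rigidity property for it. The radial solutions are classified in Section 6, and asymptotic radial symmetry is proved in Section 7.

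\section{Background and main results}

\subsection{Power nonlinearities}
For $-\Delta u=u^p$ in dimension $N\ge3$, the nature of isolated singularities changes at the Sobolev exponent. If $\frac N{N-2}<p<\frac{N+2}{N-2}$, all singular solutions have the same leading term (Gidas--Spruck \cite{GS}). If $p=\frac{N+2}{N-2}$, each of them is asymptotic to a Fowler solution, that is, to $|x|^{(2-N)/2}$ times a periodic function of $\log|x|$ (Caffarelli--Gidas--Spruck \cite{CGS}; see also \cite{KMPS}). For larger $p$, the asymptotic results of Bidaut-V\'eron--V\'eron \cite{BV} assume that $|x|^2u^{p-1}$ is bounded. Theorem A shows that Trudinger--Moser growth plays the role of the Sobolev exponent in the plane. There the corresponding bound $|x|^2f'(u)\le C$ turns out to hold even in the supercritical range.

\subsection{Exponential nonlinearities in the plane}
The solution $\sqrt{-2\log|x|}$ used in \cite{IRT} was found by de Figueiredo--Ruf \cite{dFR}. Dhanya--Giacomoni--Prashanth \cite{DGP} determined when solutions of \eqref{eq} extend across the origin in the sense of distributions, and when such extensions must be regular. Radial singular solutions with precise asymptotics were constructed by Ibrahim--Kikuchi--Nakanishi--Wei \cite{IKNW}, Fujishima--Ioku--Ruf--Terraneo \cite{FIRT1} and Kikuchi--Kumagai \cite{KK}. They lead to non-uniqueness for the heat equation \cite{IKNW,FIRT2}.

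For supercritical growth, Kumagai \cite{K} obtained singular solutions as limits of subsequences of regular radial solutions. Large regular radial solutions are towers of Liouville bubbles. This was observed by McLeod--McLeod \cite{MM}, who described it as a bouncing process, and was established in a precise form by Naimen \cite{N}; see \cite{dPGM} for towers in other domains. We are not aware of an earlier classification of singular solutions, even in the radial class.

\subsection{Why the exponent $2$ is critical}
No time variable appears in the rest of the paper. As in \cite{AP}, we use the variable
\begin{equation}\label{t}
t=t(r)=\log(4/r^2).
\end{equation}
A radial function $U(r)=y(t)$ solves the equation if and only if
\begin{equation}\label{ode}
y''+e^{-t}f(y)=0 .
\end{equation}
The following picture serves only as motivation. For $f(s)=e^{s^q}$ the force in \eqref{ode} is negligible below the curve $y=t^{1/q}$ and very large above it. The graph of a solution therefore resembles a polygon inscribed in that curve. Singular solutions satisfy $0<y\lesssim t^{1/q}$ and $0<y'\lesssim t^{1/q-1}$, and this region of the phase plane has area of order $t^{2/q-1}$. Since the flow preserves area, there is room for an open set of singular solutions only if $q\le2$. For $q=2$ the functions $\sqrt t\,V_\nu(\log t-c)$, $\nu<1$, are self-similar polygons inscribed in the parabola.

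\subsection{Main results}
Throughout the paper $f\in C^1([0,\infty))$ is nonnegative. For large $s$ we assume $f=e^g$, where $g$ is smooth, $g'>0$ and $g(s)\to\infty$. We also assume:
\begin{itemize}
\item[(f1)] $gg''/(g')^2\to1-1/q$ as $s\to\infty$, for some $q\in(1,\infty]$, and $\big(\frac g{g'}\frac d{ds}\big)^j\frac{gg''}{(g')^2}$ is bounded at infinity for every $j\ge1$.
\item[(f2)] If $q=2$, then $g(s)=s^2+h(s)$, where $h^{(j)}(s)=O(s^{2b-j})$ for $0\le j\le3$ and some $b\in(0,\frac12)$.
\end{itemize}
Examples are $s^ke^{s^q}$, $s(e^{s^2}-1)$, and $\exp(s^q(\log s)^k)$ with $q\ne2$. The functions $e^{e^s}$ and all higher iterated exponentials are admissible with $q=\infty$. We write
\[
\theta=1/q\in[0,1),\qquad \psi=g^{-1},\qquad \kappa=\psi',\qquad F(s)=\int_0^sf .
\]
For $f(s)=e^{s^q}$ one has $\psi(t)=t^\theta$ and $\kappa(t)=\theta t^{\theta-1}$.

\begin{theorem}[symmetry]\label{thS}
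Let $u$ be a singular solution of \eqref{eq}. Then $u(x)\to\infty$ and $|x|^2f'(u(x))$ stays bounded as $x\to0$. There is a unique radial singular solution $U$ such that
\[
u(x)=U(|x|)+O(|x|^\alpha)\quad\text{as } x\to0,\qquad\text{for every }\alpha<1 .
\]
\end{theorem}

\begin{theorem}[radial solutions]\label{thR}
Let $t=t(r)$. There is a radial singular solution $U_*$ with
\begin{equation}\label{Ustar}
f(U_*(r))=\big(4(1-\theta)+o(1)\big)\frac{\kappa(t)}{t\,r^2}\qquad\text{as } r\to0,
\end{equation}
and $\log\big(f(U)/f(U_*)\big)$ is unbounded near $0$ for every other radial singular solution $U$. Moreover:

\smallskip\noindent
1) If $2<q\le\infty$, then $U_*$ is the only radial singular solution.

\smallskip\noindent
2) If $q=2$, then for every radial singular solution $U$ there are $\nu\in(0,1]$ and $c\in\R$ such that
\[
U(r)=\sqrt t\;V_\nu(\log t-c)+O(t^{b-1/2}).
\]
Every pair $(\nu,c)$ occurs, and $\nu=1$ if and only if $U=U_*$.

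\smallskip\noindent
3) If $1<q<2$, then every radial singular solution satisfies $U(r)=(1+o(1))\psi(t)$.

\smallskip\noindent
4) Let $1<q\le2$ and let $U$ be a radial singular solution which is positive on $(0,r_0]$. Then all Cauchy data at $r_0$ close to $(U(r_0),U'(r_0))$ produce singular solutions.
\end{theorem}

Theorem A is a special case of these two theorems. The existence of $U_*$ is not the new point: under related hypotheses it is proved in \cite{FIRT1,KK}. We construct $U_*$ again because we need additional estimates for it.

\begin{corollary}\label{cor}
The solution $U_*$ has a first zero $\rho_*$. Consider positive radial singular solutions in $B_\rho\setminus\{0\}$ which vanish on $\partial B_\rho$. If $q>2$, there is exactly one for $\rho=\rho_*$, and none for $\rho\ne\rho_*$. If $q\le2$, there is a continuum of them for each $\rho$ in a neighborhood of $\rho_*$.
\end{corollary}

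\begin{remark}
a) For the nonlinearity of \cite{IRT} we have $\widetilde u=U_*$. Every other radial singular solution $U$ satisfies $0<\liminf_{r\to0}U/\widetilde u<\limsup_{r\to0}U/\widetilde u=1$. The solutions in Corollary \ref{cor} belong to $\exp L^2$ and solve the equation in the sense of distributions on the whole disc.

b) We do not claim that a pair $(\nu,c)$ with $\nu<1$ determines $U$. Borderline perturbations of critical growth such as $e^{s^2-s}$ are excluded by (f2), which is used in an essential way in Section \ref{s:crit}.
\end{remark}

\section{Preliminary results}

\subsection{The nonlinearity}
Let $\vartheta(t)=1+t\kappa'(t)/\kappa(t)$. For $s=\psi(t)$ we have $\vartheta=1-gg''/(g')^2$ and $t\frac d{dt}=\frac g{g'}\frac d{ds}$. By (f1) and interpolation, $\vartheta\to\theta$, $t\vartheta'\to0$ and $|\kappa^{(j)}|\le C_jt^{-j}\kappa$. Hence $\kappa$ is eventually decreasing, $(t\kappa)'=\vartheta\kappa$, and
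\begin{equation}\label{rv}
\frac{\kappa(\lambda t)}{\kappa(t)}\to\lambda^{\theta-1}\ \text{ locally uniformly in }\lambda>0,\qquad \kappa(t)=t^{\theta-1+o(1)},\qquad \frac{t\kappa(t)}{\psi(t)}\to\theta .
\end{equation}
For $s=\psi(\tau)$ large,
\begin{equation}\label{fF}
f'=\frac f{\kappa(\tau)},\quad \frac Ff=\kappa(\tau)\big(1+O(\tau^{-1})\big),\quad (\log f')'=\frac{1+O(\tau^{-1})}{\kappa(\tau)},\quad (\log f')''=O\Big(\frac1{\tau\kappa(\tau)^2}\Big).
\end{equation}
We fix a large $s_0$, so that in particular $g$ is convex and $F\le f$ on $[s_0,\infty)$. The function $\bar f(s)=f(\max(s,s_0))$ is convex and nondecreasing, and $f-\bar f$ is bounded. For large $t$,
\begin{equation}\label{Ff}
F(s)\le C\kappa(t)f(s)+e^{t/2}\quad(s\ge0),\qquad \bar f(s+K\kappa(t))\le C_K\bar f(s)\quad(s\le\psi(t)).
\end{equation}
For the first inequality, distinguish $s\ge\psi(t/2)$ and $s<\psi(t/2)$. Finally, if $\theta=\frac12$, then (f2) gives
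\begin{equation}\label{crit}
\big|t^{-1/2}\psi-1\big|+\big|2t^{1/2}\kappa-1\big|+\big|\vartheta-\tfrac12\big|+t|\vartheta'|=O(t^{b-1}).
\end{equation}

\subsection{Circular means}
Let $u$ be a singular solution of \eqref{eq} with $B=B_{4\rho}$. Since $u$ is nonnegative and superharmonic in $B\setminus\{0\}$, the theorem of Brezis--Lions \cite{BL} gives $u,f(u)\in L^1_{loc}(B)$ and $-\Delta u=f(u)+c\delta_0$ with $c\ge0$. If $c>0$, then $u\ge\frac c{2\pi}\log\frac1{|x|}-C$, and $f(u)$ is not integrable because $g(s)/s\to\infty$. So $c=0$. With $d\mu=f(u)1_{B_{3\rho}}dx$ we obtain
\begin{equation}\label{rep}
u(x)=\frac1{2\pi}\int\log\frac1{|x-z|}\,d\mu(z)+H(x),\qquad H\text{ harmonic in }B_{3\rho}.
\end{equation}
Note that $u>0$. Also, $f(u)$ does not belong to $L^p$ near $0$ for any $p>1$, since $u$ is unbounded.

We consider centers $|a|\le\rho$ and radii $r\le\rho/8$. The variables $r$ and $t$ are always related by \eqref{t}, and $t_*=t(\rho/8)$. Constants may depend on $f$ and $u$, but all estimates are uniform in $a$. Let $y_a(t)$ be the mean of $u$ on $\partial B_r(a)$, and put
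\[
M_a(r)=\mu(B_r(a)),\qquad J_a(r)=r+\int\min\Big(\frac r{|z-a|},\frac{|z-a|}r\Big)d\mu(z),\qquad N_a=M_a+J_a .
\]
By \eqref{rep}, $y_a(t)=H(a)-\frac1{2\pi}\int\log\max(r,|z-a|)\,d\mu(z)$. This is continuous in $a$, positive, nondecreasing and concave in $t$, and
\[
4\pi\,y_a'(t)=M_a(r).
\]
The quantity $N_a(r)$ is comparable to $r+r\int_r^\infty M_a(\varrho)\varrho^{-2}d\varrho$. Hence, by \eqref{rv},
\begin{equation}\label{MN}
y_a'\le C\kappa\ \text{ for all large }t\quad\Longrightarrow\quad N_a(r)\le C'\kappa(t)\ \text{ for all large }t .
\end{equation}

\begin{lemma}\label{means}
For small $r$ the following hold.

\noindent{\rm (i)} $r^2\bar f(y_a(t))\le CJ_a(r)$ and $y_a(t)\le\psi(t)$.

\noindent{\rm (ii)} For $x\in B_{2r}(a)\setminus\{0\}$,
\[
-CN_a(r)\le u(x)-y_a(t)\le\frac1{2\pi}\int_{B_{4r}(a)}\log\frac{6r}{|x-z|}\,d\mu(z)+CJ_a(r).
\]
{\rm (iii)} There is $r'\in(r,2r)$ such that $0\notin\partial B_{r'}(a)$ and $u\le y_a(t)+CN_a(r)$ on $\partial B_{r'}(a)$.

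\noindent{\rm (iv)} If $y_a'(T)\ge T^{-2}$, there is $t\in[T-\sqrt T,T]$ such that $J_a(r)=o(M_a(r))$ as $T\to\infty$. For this $t$, any fixed $\sigma\in(0,1)$ and large $T$,
\begin{equation}\label{BM}
\int_{B_{2r}(a)}\exp\Big(\sigma\,\frac{u-y_a(t)}{y_a'(t)}\Big)dx\le C_\sigma r^2 .
\end{equation}
\end{lemma}

\begin{proof}
(i) Apply Jensen's inequality to $\bar f$ on the circles with radii in $(r/2,r)$, where the mean of $u$ is at least $y_a(t)$. The second claim follows because $J_a(r)\to0$ uniformly as $r\to0$.

(ii) We have $u(x)-y_a(t)=\frac1{2\pi}\int\log\frac{\max(r,|z-a|)}{|x-z|}\,d\mu(z)+O(r)$. The integrand is $O(r/|z-a|)$ for $|z-a|\ge4r$. Otherwise it lies between $-\log6$ and $\log\frac{6r}{|x-z|}$.

(iii) In (ii) use $|x-z|\ge\big|r'-|z-a|\big|$ for $|x-a|=r'$, and average over $r'\in(r,2r)$.

(iv) Divide $[T-\sqrt T,T]$ into $\lfloor T^{1/4}\rfloor$ equal intervals. The monotone function $\log y_a'$ varies by $O(\log T)$ in total, and so by $o(1)$ on one of them. At the midpoint of that interval, $J_a(r)\le o(M_a(r))+Ce^{-T^{1/4}/4}=o(M_a(r))$. In particular $M_a(4r)=(4\pi+o(1))y_a'(t)$. Now \eqref{BM} follows as in Brezis--Merle \cite{BM}: insert (ii) and apply Jensen's inequality with the probability measure $\mu/M_a(4r)$ on $B_{4r}(a)$.
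\end{proof}

\subsection{Two inequalities for the mass}

\begin{lemma}[Pohozaev inequality]\label{poh}
We have
\[
M_a(r)^2\le8\pi\int_{B_{2r}(a)}F(u)\,dx+CN_a(r)J_a(r)+Cr .
\]
\end{lemma}

\begin{proof}
For $X\in C_c^\infty(B_{2\rho};\R^2)$ let $K_X(x,z)=(X(x)-X(z))\cdot(x-z)/|x-z|^2$ and
\[
\mathcal D(X)=\int F(u)\operatorname{div}X\,dx-\frac1{4\pi}\iint K_X\,d\mu\,d\mu+\int X\cdot\nabla H\,d\mu .
\]
If $X$ vanishes near $0$, then $\int F(u)\operatorname{div}X=-\int X\cdot\nabla u\,d\mu$. Inserting \eqref{rep} and symmetrizing, we get $\mathcal D(X)=0$.

Let $\chi$ be a smooth, radially nonincreasing cut-off function, equal to $1$ on $B_1$ and supported in $B_2$. If $X(0)=0$, the fields $\chi(\cdot/\varepsilon)X$ are uniformly Lipschitz. Hence $\mathcal D(X)=\mathcal D(\chi(\cdot/\varepsilon)X)\to0$ as $\varepsilon\to0$, by dominated convergence. By linearity, $|\mathcal D(X)|\le C|X(0)|$ for all $X$.

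Take $X=(x-a)\chi((x-a)/r)$. Then $|X|\le2r$, $\operatorname{div}X\le2$, and $K_X=1$ on $B_r(a)\times B_r(a)$. Elsewhere $|K_X|\le Cr/\max(|x-a|,|z-a|)$, and $K_X=0$ unless one of the two points lies in $B_{2r}(a)$. The inequality follows.
\end{proof}

The next lemma is a version of Ding's isoperimetric argument, see \cite{CL}.

\begin{lemma}\label{iso}
Let $D\subset B_{2\rho}$ be open, with $0\notin\partial D$ and $u\le s_1$ on $\partial D$, where $s_1\ge s_0$. If $0\in D$, assume that $u(x)\to\infty$ as $x\to0$. Put $D_s=D\cap\{u>s\}$ and $m(s)=\mu(D_s)$. Then
\[
m(s_1)^2-m(s_2)^2\ge8\pi\int_{s_1}^{s_2}f(s)|D_s|\,ds\qquad\text{for } s_1\le s_2\le\infty .
\]
For $s_2=\infty$ the right-hand side equals $8\pi\int_D(F(u)-F(s_1))_+\,dx$.
\end{lemma}

\begin{proof}
Set $u(0)=\infty$. Almost every $s>s_1$ is a regular value of $u$. For such $s$ we have $m(s)=\int_{\partial D_s}|\nabla u|$, because there is no Dirac mass at $0$. The coarea formula gives $-m'(s)\ge f(s)\int_{\partial D_s}|\nabla u|^{-1}$ for a.e.\ $s$. By the Cauchy--Schwarz and isoperimetric inequalities, $-(m^2)'\ge8\pi f(s)|D_s|$ a.e. Since $m$ is nonincreasing, we may integrate this inequality.
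\end{proof}

\subsection{Liouville bubbles}
We use the following classification, due to Chen--Li \cite{CL} for $m=1$; see Prajapat--Tarantello \cite{PT} for the general case.
\begin{itemize}
\item[(L)] Let $m>0$ and let $Z\in L^\infty_{loc}(\R^2)$ solve $-\Delta Z=|x|^{2m-2}e^Z$ in $\R^2$, with integrable right-hand side. Then $\int|x|^{2m-2}e^Z=8\pi m$. If $m<1$, then $e^Z=8m^2\lambda(1+\lambda|x|^{2m})^{-2}$ for some $\lambda>0$.
\end{itemize}
In the next lemma $\Phi$ is one of the functions $f^{3/4}$, $(f')^{1/2}$, $s^{-4}(f')^{1/2}$ on $[s_0,\infty)$, extended continuously by a constant to $[0,s_0]$. In each case $(\log\Phi)'\ge g'/4$ on $(s_0,\infty)$.

\begin{lemma}\label{blow}
Suppose that $|x|\Phi(u(x))$ is unbounded near $0$. Then there are $a_n\to0$ and $R_n\to\infty$ such that, with $\gamma_n=u(a_n)$, $\tau_n=g(\gamma_n)$ and $\kappa_n=\kappa(\tau_n)$,
\[
\gamma_n\to\infty,\qquad R_n/\Phi(\gamma_n)=o(|a_n|),\qquad u\le\gamma_n+C\kappa_n\ \text{ in }B_{R_n/\Phi(\gamma_n)}(a_n).
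\]
For the last two choices of $\Phi$, put $\varepsilon_n=f'(\gamma_n)^{-1/2}$ and $T_n=t(\varepsilon_n)=\tau_n+O(\log\tau_n)$. Then $u=\gamma_n+O(\kappa_n)$ in $B_{\varepsilon_n}(a_n)$ and $M_{a_n}(\varepsilon_n)\ge c\kappa_n$. For each $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{slope}
y_{a_n}'(T_n-C_\delta)\ge(2-\delta)\kappa_n\qquad\text{for large }n .
\end{equation}
\end{lemma}

\begin{proof}
We use the standard selection of points, cf.\ \cite{PQS}. Let $x_n\to0$ and $A_n=|x_n|\Phi(u(x_n))\to\infty$, and put $d_n=|x_n|A_n^{-1/2}$. Let $a_n$ maximize $(d_n-|x-x_n|)\Phi(u(x))$ on $\overline B_{d_n}(x_n)$, and call the maximum $2R_n$. Then $2R_n\ge A_n^{1/2}$, $R_n/\Phi(\gamma_n)\le d_n/2$, and $\Phi(u)\le2\Phi(\gamma_n)$ in $B_{R_n/\Phi(\gamma_n)}(a_n)$. This proves the first part.

The functions $Z_n=(u(a_n+\varepsilon_n\,\cdot)-\gamma_n)/\kappa_n$ satisfy $Z_n(0)=0$, $Z_n\le C$ and $0\le-\Delta Z_n=f(u)/f(\gamma_n)\le C$ in $B_{R_n}$. By Harnack's inequality, after passing to a subsequence they converge in $C^1_{loc}$ to a solution of $-\Delta Z=e^Z$ in $\R^2$. Thus $M_{a_n}(R\varepsilon_n)/\kappa_n\to\int_{B_R}e^Z$ for every $R$. By (L), $\int_{\R^2}e^Z$ is $8\pi$ or $+\infty$, and the remaining claims follow.
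\end{proof}

\section{A priori estimates}

\begin{proposition}\label{apriori}
Let $u$ be a singular solution of \eqref{eq}. For large $t$ and small $|x|$:

\noindent{\rm (i)} $y_0'\le C\kappa$ and $\psi-Ct\kappa\le y_0\le\psi$;

\noindent{\rm (ii)} if $\theta\le\frac12$, then $y_0'\ge c\kappa$ for some $c>0$;

\noindent{\rm (iii)} $|x|^2f'(u(x))\le C$.
\end{proposition}

If $\theta>0$, then concavity, positivity, Lemma \ref{means}(i) and \eqref{rv} give
\begin{equation}\label{upper}
y_a'(t)\le\frac{\psi(t)}{t-t_*}=\Big(\frac1\theta+o(1)\Big)\kappa(t)\qquad\text{uniformly in }a .
\end{equation}
Together with $\psi\le Ct\kappa$, this proves (i) for $\theta>0$. If $\theta>\frac12$, then \eqref{upper} is incompatible with \eqref{slope}, so (iii) holds as well. It remains to treat $\theta\le\frac12$.

\subsection{Supercritical growth: a lower barrier}
Let $\theta<\frac12$. Fix $p>2$ with $p\theta<1$, and put
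\[
\Psi(t)=\psi(t)-p\,t\kappa(t),\qquad\text{so that}\qquad\Psi'=(1-p\vartheta)\kappa\ge c\kappa\quad\text{for large }t .
\]

\begin{lemma}\label{barrier}
There is $t_0$, independent of $a$, such that if $T\ge t_0$ and $y_a(T)\ge\Psi(T)$, then $y_a\ge\Psi$ on $[t_0,T]$.
\end{lemma}

\begin{proof}
It suffices to show that, for large $T$, the relations $y_a(T)=\Psi(T)$ and $y_a'(T)\ge\Psi'(T)$ are incompatible. Suppose that both hold. Then $y_a'(T)\ge T^{-2}$, and we choose $t$ and $r$ by Lemma \ref{means}(iv). Write $\beta=y_a'(t)\ge T^{-2}$ and $M=M_a(r)=4\pi\beta$.

Fix $2<p_1<p_2<p$ and $\delta\in(0,1)$ with $(p_2+\delta)/(1-\delta)<p$. The function $\psi(\tau)-p_2\tau\kappa(\tau)$ is increasing for large $\tau$. At $\tau=(1-\delta)T$ it is at least $\psi(T)-(p_2+\delta)T\kappa(\tau)$, which exceeds $\Psi(T)\ge y_a(t)$ by \eqref{rv}. Therefore
\begin{equation}\label{tau}
\tau\le\frac{\psi(\tau)-y_a(t)}{p_2\,\kappa(\tau)}\qquad\text{for all }\tau\ge(1-\delta)T .
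\end{equation}
We split $B_{2r}(a)$ into three sets.

Where $u<\psi((1-\delta)T)$, we have $F(u)\le e^{(1-\delta)T}$. This set contributes $O(e^{-\delta T/2})$ to $\int F(u)$.

Where $u=\psi(\tau)$ with $\tau\ge(1-\delta)T$ and $\kappa(\tau)\ge\beta/p_1$, inequality \eqref{tau} gives
\[
F(u)\le e^\tau\le\exp\Big(\frac{p_1}{p_2}\,\frac{u-y_a(t)}\beta\Big).
\]
By \eqref{BM}, this set contributes $O(r^2)$.

On the remaining set, \eqref{fF} gives $F(u)\le(1+o(1))\beta f(u)/p_1$. Its contribution is at most $(1+o(1))\beta M/p_1$.

Lemma \ref{poh} now yields $M^2\le(2/p_1+o(1))M^2$, which is false for large $T$.
\end{proof}

By \eqref{rv}, $\Psi(Kt)-\psi(t)\ge(c\log K-p)\,t\kappa(t)$ for large $t$, with $c>0$ independent of $K$. We fix $K>1$ with $c\log K\ge p+1$. By concavity and $y_a\le\psi$, for large $t$,
\begin{equation}\label{low}
y_a(Kt)\ge\Psi(Kt)\quad\Longrightarrow\quad y_a'(t)\ge\kappa(t)/K .
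\end{equation}

\begin{proof}[Proof of Proposition \ref{apriori}(i),(ii) for $\theta<\frac12$]
The function $|x|f(u)^{3/4}$ is unbounded near $0$, since $f(u)\notin L^{5/4}$. Apply Lemma \ref{blow} with $\Phi=f^{3/4}$. Let $r_n=1/\Phi(\gamma_n)$, so that $t_n=t(r_n)=\frac32\tau_n+\log4$. Since $f(u)\le Cf(\gamma_n)$ in $B_{r_n}(a_n)$, we have for large $n$
\[
y_{a_n}(t_n)\ge\gamma_n-Cr_n^2f(\gamma_n)=\psi(\tau_n)-Ce^{-\tau_n/2}\ge\psi(t_n)-t_n\kappa(t_n)\ge\Psi(t_n).
\]
By Lemma \ref{barrier}, $y_{a_n}\ge\Psi$ on $[t_0,t_n]$. Letting $n\to\infty$ we get $y_0\ge\Psi$ on $[t_0,\infty)$. Now (ii) follows from \eqref{low}. Finally, $y_0'(t)\le\frac2t\big(\psi(t)-\Psi(t/2)\big)\le C\kappa(t)$.
\end{proof}

\subsection{Critical growth: a Pohozaev invariant}\label{s:crit}
Let $\theta=\frac12$. By \eqref{upper} and \eqref{MN}, $N_a(r)\le Ct^{-1/2}$ for all centers $a$. We first prove a weak form of (iii).

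\begin{lemma}\label{weak}
Near the origin, $|x|^2f'(u)\le Cu^8$ wherever $u\ge s_0$.
\end{lemma}

\begin{proof}
If not, apply Lemma \ref{blow} with $\Phi=s^{-4}(f')^{1/2}$. Write $\gamma=\gamma_n$ and $r=\gamma^4\varepsilon_n$, so that $t=T_n-8\log\gamma$. By superharmonicity $y_{a_n}\le\gamma$. Hence \eqref{slope} with $\delta=\frac14$ gives $y_{a_n}(t)\le\gamma-14\kappa_n\log\gamma+C\kappa_n$. By Lemma \ref{means}(iii) there is a disc $D=B_{r'}(a_n)$, $r<r'<2r$, such that
\[
u\le s_1:=\gamma-13\kappa_n\log\gamma\qquad\text{on }\partial D .
\]
This disc does not contain $0$, and $r^2F(s_1)\le r^2\gamma^{-12}f(\gamma)\le\gamma^{-4}$.

On $D\cap\{u>s_1\}$ we have $u=\gamma+O(\gamma^{-1}\log\gamma)$. There, by (f2) and \eqref{fF}, $F(u)/f(u)=(1+O(\gamma^{2b-2}))/(2\gamma)$. The mass $m$ of this set is at least $c/\gamma$. Lemma \ref{iso} gives
\[
m^2\ge\frac{4\pi m}\gamma\big(1-C\gamma^{2b-2}\big)-C\gamma^{-4},\qquad\text{hence}\qquad\frac m{4\pi}\ge\frac{1-C\gamma^{2b-2}}\gamma .
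\]
The slope of $y_{a_n}$ is at least $m/4\pi$ on $[t_*,t(2r)]$, and $t(2r)=\gamma^2+O(\gamma^{2b})$. It follows that $y_{a_n}(t_*)\le C\gamma^{2b-1}\to0$. But $y_{a_n}(t_*)\to y_0(t_*)>0$, a contradiction.
\end{proof}

We pass to cylindrical coordinates, which will be used again in Section 7. Put $w(t,\omega)=u(2e^{-t/2}e^{i\omega/2})$ for $\omega\in\R/4\pi\mathbb Z$, and let $\av\cdot$ denote the mean in $\omega$. Then $y:=y_0=\av w$ and
\begin{equation}\label{cyl}
w_{tt}+w_{\omega\omega}+e^{-t}f(w)=0 .
\end{equation}

\begin{lemma}\label{invariant}
Let $I(t)=\int_t^\infty\av{e^{-\tau}F(w)}\,d\tau$. The function $P=yy'-2tI$ has a finite limit $P_\infty>0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{weak}, $e^{-t}f(w)\le Ct^4$. Let $\hat w=w-y$. In Lemma \ref{means}(ii), with $a=0$ and $|x|=r$, split the integral at $|x-z|=rt^{-3}$. This gives $|\hat w|\le Ct^{-1/2}\log t$. Test the equation for $\hat w$ with $\chi(t)^2\hat w$, where $\chi$ is supported in $[T/2,3T]$, $\chi=1$ on $[T,2T]$ and $|\chi'|\le C/T$. Since $\int_{T/2}^\infty\av{e^{-t}f(w)}\,dt=y'(T/2)\le CT^{-1/2}$, we obtain
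\[
\int_T^{2T}\av{|\nabla\hat w|^2}\,dt\le C\frac{\log T}T .
\]
Also $I(T)\le C/T$ by \eqref{Ff}. Hence $Q:=\av{\hat w_t^2-\hat w_\omega^2+2e^{-t}F(w)}$ satisfies $\int_T^{2T}|Q|\le CT^{-1}\log T$.

By \eqref{cyl}, $(y'^2+Q)'=-2\av{e^{-t}F(w)}=2I'$. The means of $y'^2+Q$ and of $I$ over $[T,2T]$ tend to zero, so $y'^2+Q=2I$. Consequently
\begin{equation}\label{P}
P=(y-ty')y'-tQ,\qquad P'=-Q+\av{e^{-t}(2tF(w)-yf(w))} .
\end{equation}
Where $w\ge\psi(t-3\log t)$, each of $w$, $y$ and $2tF(w)/f(w)$ equals $\sqrt t+O(t^{b-1/2})$, by \eqref{fF} and \eqref{crit}. Elsewhere $e^{-t}(2tF(w)+yf(w))\le Ct^{-2}$. Thus $\int_T^{2T}|P'|\le CT^{b-1}$, and $P=P_\infty+O(t^{b-1})$ for some $P_\infty\in\R$.

Suppose that $P_\infty\le0$. By concavity, $y-ty'\ge y(t_*)-t_*y'(t)\ge\frac12y(t_*)>0$ for large $t$. Averaging the first identity in \eqref{P} over $[T,2T]$, we get $y'(2T)\le CT^{b-1}$. Then $w\le Ct^b$, so $f(u)\le\exp(Ct^{2b})$ with $2b<1$. Hence $f(u)\in L^2$ near $0$, which is impossible.
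\end{proof}

Since $yy'\ge P$ and $y\le\psi$, Lemma \ref{invariant} proves Proposition \ref{apriori}(ii) for $\theta=\frac12$.

\subsection{Exclusion of bubbles away from the origin}

\begin{proof}[Proof of Proposition \ref{apriori}(iii) for $\theta\le\frac12$]
By (ii), $y_0(t)\to\infty$. So the potential in \eqref{rep} is infinite at $0$, and $u(x)\to\infty$ as $x\to0$ by Fatou's lemma. Suppose that (iii) fails, and apply Lemma \ref{blow} with $\Phi=(f')^{1/2}$. Put $r_n=|a_n|$, $t_n=t(r_n)$ and $k_n=\kappa(t_n)$.

\emph{Step 1: two separated masses.} We claim that there are $\delta_n\to0$ such that
\begin{equation}\label{two}
M_0(\delta_nr_n)\ge ck_n,\qquad M_{a_n}(\delta_nr_n)\ge ck_n .
\end{equation}
By (ii), $M_0(r_n^2)\ge ck_n$. Let $K$ be as in \eqref{low} if $\theta<\frac12$, and $K=1$ if $\theta=\frac12$. If $T_n\le2Kt_n$, then $M_{a_n}(\varepsilon_n)\ge c\kappa_n\ge c'k_n$, and $\varepsilon_n=o(r_n)$. For $\theta=\frac12$ this is always the case, by Lemma \ref{weak}. If $\theta<\frac12$ and $T_n>2Kt_n$, we note that $y_{a_n}(T_n)\ge\psi(\tau_n)-C\kappa_n\ge\Psi(T_n)$. Then Lemma \ref{barrier} and \eqref{low} give $y_{a_n}'(2t_n)\ge ck_n$. This proves \eqref{two}.

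\emph{Step 2: an outer disc.} Recall that $N_0(r)\le C\kappa(t)$, by (i) and \eqref{MN}. Apply Lemma \ref{means}(iv) with $a=0$ and $T=t_n/2$. We obtain a radius $R\gg r_n$ with $M:=M_0(R)\le Ck_n$ and $J_0(R)=o(k_n)$. By Lemma \ref{poh},
\begin{equation}\label{up}
M^2\le8\pi\int_{B_{2R}}F(u)\,dx+o(k_n^2).
\end{equation}
By Lemma \ref{means}(iii) there is a disc $D=B_{R'}$, $2R<R'<4R$, with $u\le s_1:=y_0(t(2R))+Ck_n$ on $\partial D$. Lemma \ref{means}(i) and \eqref{Ff} give $R^2f(s_1)=o(k_n)$ and $R^2F(s_1)=o(k_n^2)$. Moreover $\mu(D)=M+o(k_n)$.

\emph{Step 3: splitting the level sets.} We have $N_{a_n}(r_n/4)\le CN_0(r_n)\le Ck_n$. In the same way we find a disc $D^1=B_{r'}(a_n)$, $r_n/4<r'<r_n/2$, and a level $s_2\ge s_1$, such that $u\le s_2$ on $\partial D^1$ and $r_n^2f(s_2)\le Ck_n$. Put $D^2=D\setminus\overline{D^1}$ and $m_i=\mu(D^i\cap\{u>s_2\})$. The set $\{u\le s_2\}$ has mass $O(\delta_n^2k_n)$ in a disc of radius $\delta_nr_n$. So \eqref{two} gives $m_1,m_2\ge ck_n/2$.

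Apply Lemma \ref{iso} to $D$ between $s_1$ and $s_2$, and to $D^1$ and $D^2$ between $s_2$ and $\infty$. The sum of the three inequalities yields
\[
\mu(D)^2-2m_1m_2\ge8\pi\int_D(F(u)-F(s_1))_+\,dx\ge8\pi\int_{B_{2R}}F(u)\,dx-o(k_n^2).
\]
Comparing with \eqref{up}, we get $m_1m_2=o(k_n^2)$, a contradiction.
\end{proof}

\section{Construction and rigidity of $U_*$}

Call a $C^2$ function $\chi\ge s_0$, defined for large $t$, a \emph{reference curve} if $A:=e^{-t}f(\chi)$ satisfies
\[
A=(1-\theta+o(1))\,\kappa/t,\qquad tA'/A\to\theta-2 .
\]
Then $\chi=\psi(t+\log A)$. Hence $\chi=\psi+O(\kappa\log t)$ and $\chi'=\kappa\,(1+O(t^{-1}\log t))$. The \emph{residual} of $\chi$ is $\mathcal R=\chi''+A$. For a solution $y$ of \eqref{ode} put $\varphi=y-\chi$ and
\[
W(t,\varphi)=e^{-t}\big[F(\chi+\varphi)-F(\chi)-f(\chi)\varphi\big],\qquad E=\tfrac12\varphi'^2+W .
\]
Then $\varphi''+W_\varphi=-\mathcal R$.

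\begin{lemma}\label{lyap}
Let $\sigma>\frac23(2-\theta)$. There are $\delta,t_0,C>0$ with the following property. If $|\varphi|\le\delta t\kappa$ on $[t_1,t_2]\subset[t_0,\infty)$, then $|\varphi|\le CtE^{1/2}$ there, and
\[
t_1^{\sigma/2}E(t_1)^{1/2}\le Ct_2^{\sigma/2}E(t_2)^{1/2}+C\int_{t_1}^{t_2}t^{\sigma/2}|\mathcal R|\,dt .
\]
\end{lemma}

\begin{proof}
Write $W=A\int_0^\varphi(e^{\Gamma(t,\zeta)}-1)\,d\zeta$, where $\Gamma=g(\chi+\zeta)-g(\chi)$. For small $\delta$ and $|\zeta|\le\delta t\kappa$, we have $\chi+\zeta\in[\psi(t/2),\psi(2t)]$. On this interval $g'$ is comparable to $1/\kappa(t)$. Hence, for $t\ge1/\delta$,
\begin{equation}\label{Wlow}
W\ge cA\min(\varphi^2/\kappa,|\varphi|)\ge c'\delta^{-1}\varphi^2/t^2,
\end{equation}
with $c'$ independent of $\delta$. Since $g$ is convex and $\chi'>0$, the derivative $\Gamma_t$ has the sign of $\zeta$. Therefore $W_t\ge(A'/A)W$. Also $\varphi W_\varphi\ge W$, by convexity in $\varphi$.

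Choose $0<\lambda<\sigma/2$ with $\sigma+\lambda>2-\theta$, and let $\mathcal L=t^\sigma(E-\lambda\varphi\varphi'/t)$. Then
\[
t^{1-\sigma}\mathcal L'\ge\Big(\frac\sigma2-\lambda\Big)\varphi'^2+\big(\sigma+\lambda+\theta-2-o(1)\big)W-\lambda|\sigma-1|\frac{|\varphi\varphi'|}t-|\mathcal R|\big(t|\varphi'|+\lambda|\varphi|\big).
\]
By \eqref{Wlow}, $|\varphi\varphi'|/t\le C\sqrt\delta\,E$. So for small $\delta$ and large $t$, the function $\mathcal L$ is comparable to $t^\sigma E$, and $\mathcal L'\ge-Ct^{\sigma/2}|\mathcal R|\mathcal L^{1/2}$. Integration gives the claim.
\end{proof}

\begin{proposition}\label{ystar}
Equation \eqref{ode} has a solution $y_*$ which is a reference curve. Let $y$ be any solution, and define $\varphi$ and $E$ with $\chi=y_*$. If $\varphi=o(t\kappa)$ and $t^\sigma E\to0$ for some $\sigma>\frac23(2-\theta)$, then $y=y_*$.
\end{proposition}

\begin{proof}
For a positive function $m(t)$, let $\mathcal S(m)$ be the class of smooth functions whose $j$-th derivative is $O(t^{-j}m)$ for all $j\ge0$. Put $\psi_0=\psi$ and, for $i=0,1$,
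\[
l_i=\log(-\psi_i''),\qquad\psi_{i+1}(t)=\psi(t+l_i(t)).
\]
Since $-\psi''=(1-\vartheta)\kappa/t$, we have $l_0\in\mathcal S(\log t)$ and $tl_0'\to\theta-2$. Therefore
\[
\psi_1-\psi_0=l_0\int_0^1\kappa(t+\lambda l_0)\,d\lambda\in\mathcal S(\kappa\log t).
\]
It follows that $l_1-l_0\in\mathcal S(t^{-1}\log t)$, and in the same way $\psi_2-\psi_1\in\mathcal S(\kappa t^{-1}\log t)$. So $\chi=\psi_2$ is a reference curve, with $A=-\psi_1''$ and $\mathcal R=\psi_2''-\psi_1''=O(\kappa t^{-3}\log t)$.

Solve \eqref{ode} backwards from $t=n$, with $\varphi(n)=\varphi'(n)=0$. As long as $|\varphi|\le\delta t\kappa$, Lemma \ref{lyap} with $\sigma=2$ gives
\[
|\varphi|+t|\varphi'|\le C\kappa t^{-1}\log t .
\]
This bound therefore holds on $[t_1,n]$, with $t_1$ independent of $n$. A subsequence converges to a solution $y_*$ with the same bound. Since $g''=O(t^{-1}\kappa^{-2})$ between $\chi$ and $y_*$, the function $g(y_*)-g(\chi)$ is $o(1)$ and its derivative is $o(1/t)$. So $y_*$ is a reference curve. The last assertion follows from Lemma \ref{lyap} with $\mathcal R=0$ and $t_2\to\infty$.
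\end{proof}

Put $U_*(r)=y_*(t)$. Then \eqref{Ustar} holds. Suppose that $y$ is a solution for which $g(y)-g(y_*)$ is bounded. Then $\varphi=O(\kappa)$ and $\varphi''=O(\kappa/t)$, and interpolation on intervals of length $\sqrt t$ gives $E=O(\kappa^2/t)$. As $3-2\theta>\frac23(2-\theta)$, we conclude that $y=y_*$. This proves the first assertion of Theorem \ref{thR}.

\section{Uniqueness and non-uniqueness result}

\subsection{An energy in the variable $\log t$}
For a nonnegative solution of \eqref{ode} write
\[
y=\psi+t\kappa\,v,\qquad\xi=\log t,\qquad V=1+\theta v,\qquad G(\xi,v)=\kappa^{-2}e^{-t}F(\psi+t\kappa v).
\]
Dots denote derivatives in $\xi$. We have $y'=\kappa(1+\dot v+\vartheta v)$ and $G_v=te^{-t}f(y)/\kappa\ge0$, and \eqref{ode} becomes
\begin{equation}\label{veq}
\ddot v=(1-2\vartheta)\dot v+(1-\vartheta)(1+\vartheta v)-t\vartheta'v-G_v .
\end{equation}
Define
\[
\E=\tfrac12\dot v^2+G-(1-\theta)\big(v+\tfrac\theta2v^2\big).
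\]
If $\theta>0$, then $\E=\frac12\dot v^2+G+\E_1(1-V^2)$, where $\E_1=\frac{1-\theta}{2\theta}$. We shall work under the bounds
\begin{equation}\label{K}
s_0\le y\le\psi,\qquad|v|+|\dot v|+G\le K .
\end{equation}
Every radial singular solution satisfies them for some $K$ and large $\xi$, by Proposition \ref{apriori}(i), Lemma \ref{means}(i) and \eqref{Ff}. They also follow from an energy bound: for $\theta>0$, $d\in(0,1)$ and large $\xi$,
\begin{equation}\label{trap}
V>0,\quad\E\le(1-d)\E_1\quad\Longrightarrow\quad\sqrt d\le V\le1\ \text{ and \eqref{K} holds with }K=K(\theta).
\end{equation}
Indeed, the hypothesis reads $\frac12\dot v^2+G+d\E_1\le\E_1V^2$. The case $v\ge0$ is impossible, because then $G\ge(1+t^2v^2)/(2\kappa)$ by Taylor's formula. Finally, $y/\psi=V+o(1)$.

\begin{lemma}\label{energy}
Given $K$, there is a function $\epsilon(S)$, tending to $0$ as $S\to\infty$, such that the following holds for large $S$. If a solution satisfies \eqref{K} for $S\le\xi\le S'$, where $S'\le S+1$, then
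\[
\int_S^{S'}G\,d\xi\le Ce^{-S},\qquad\Big|\E(S')-\E(S)-(1-2\theta)\int_S^{S'}\dot v^2\,d\xi\Big|\le\epsilon(S).
\]
For $\theta=\frac12$ one can take $\epsilon(S)=Ce^{-(1-b)S}$.
\end{lemma}

\begin{proof}
Integration of \eqref{veq} gives $\int G_v\,d\xi\le C$. By \eqref{Ff}, $G\le CG_v/t+\kappa^{-2}e^{-t/2}$. This proves the first bound. Next,
\[
\dot\E=(1-2\theta)\dot v^2+O\big(|\vartheta-\theta|+t|\vartheta'|\big)+G_\xi,\qquad
G_\xi=G\Big[2(1-\vartheta)+t\Big(\frac{f(y)}{F(y)}\kappa\,(1+\vartheta v)-1\Big)\Big].
\]
If $g(y)\ge t-8\log t$, then $v$ and $\kappa f(y)/F(y)-1$ are $O(t^{-1}\log t)$, so $|G_\xi|\le CG\log t$. Otherwise $|G_\xi|\le CtG\le Ct^{-3}$. Hence $\int|G_\xi|\,d\xi\le CSe^{-S}$. The last claim follows from \eqref{crit}.
\end{proof}

\subsection{Noncritical growth}

\begin{proof}[Proof of Theorem \ref{thR} for $q\ne2$]
Consider solutions $v_n$ satisfying \eqref{K} on $[S_n,S_n+1]$, where $S_n\to\infty$, and suppose that $\int\dot v_n^2\to0$ on these intervals. Along a subsequence, $v_n(S_n+\cdot)$ converges uniformly to a constant $v_\infty\le0$. If $v_\infty<0$, then $G_v\to0$ uniformly, and \eqref{veq} forces $1+\theta v_\infty=0$. By Lemma \ref{energy}, the oscillation of $\E$ and the mean of $G$ tend to zero. So there are only two possibilities:
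\begin{equation}\label{alt}
v_n\to0,\ \ \E\to0,\qquad\text{or}\qquad\theta>0,\ \ v_n\to-1/\theta,\ \ \E\to\E_1 .
\end{equation}

Put $\widetilde\E=\operatorname{sign}(1-2\theta)\,\E$, and let $e$ be different from the (at most two) limit values of $\widetilde\E$ in \eqref{alt}. If $S$ is large and $\widetilde\E(S)$ is close to $e$, then $\int_S^{S+1}\dot v^2\ge c>0$ by \eqref{alt}, and so $\widetilde\E(S+1)>\widetilde\E(S)$. In any case $\widetilde\E\ge\widetilde\E(S)-\epsilon(S)$ on $[S,S+1]$. Thus, under \eqref{K} and for $S\ge S(e,K)$,
\begin{equation}\label{step}
\widetilde\E(S)\ge e\quad\Longrightarrow\quad\widetilde\E(S+1)\ge e .
\end{equation}

Let $y$ be singular. By \eqref{step}, $\limsup\widetilde\E>e$ implies $\liminf\widetilde\E\ge e$. Hence $\E$ converges, and $\int_S^{S+1}\dot v^2\to0$. By \eqref{alt} and continuity, $v\to0$ or $v\to-1/\theta$. In the second case $y=o(\psi)$, so $g(y)=o(t)$ and $f(U)\in L^2$ near $0$, which is impossible. Therefore $v\to0$ and $\E\to0$, and hence $\dot v\to0$. That is,
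\begin{equation}\label{noncrit}
y=\psi+o(t\kappa),\qquad y'=(1+o(1))\kappa .
\end{equation}
This proves 3).

Let $\theta<\frac12$. By \eqref{noncrit}, $\varphi=y-y_*=o(t\kappa)$, and
\begin{equation}\label{Ebound}
E\le\tfrac12\varphi'^2+\kappa^2G+A|\varphi| .
\end{equation}
Thus $E\le C\kappa^2=t^{2\theta-2+o(1)}$. The inequality $2-2\theta>\frac23(2-\theta)$ is equivalent to $\theta<\frac12$. So Proposition \ref{ystar} gives $y=y_*$, which proves 1).

Let $\theta>\frac12$. A singular solution has $V(S)>0$ and $\E(S)<\E_1/2$ for large $S$. By continuous dependence, so do all solutions with nearby Cauchy data. For these, Lemma \ref{energy} and \eqref{trap} with $d=\frac14$ show by continuity that $\E\le\frac34\E_1$ and $V\ge\frac12$ on $[S,S+1]$. Then \eqref{step} gives $\E(S+1)\le\E_1/2$. By induction $V\ge\frac12$ for all $\xi\ge S$, so these solutions are singular. This proves 4) for $q<2$.
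\end{proof}

\subsection{Critical growth}
Let $\theta=\frac12$. Then $\E_1=\frac12$ and $2\E=4\dot V^2+2G+1-V^2$. Under \eqref{K}, it follows from \eqref{crit} and \eqref{veq} that
\begin{equation}\label{Veq}
y=\sqrt t\,\big(V+O(t^{b-1})\big),\qquad\ddot V=\tfrac14V-\tfrac12G_v+O(t^{b-1}).
\end{equation}

\begin{lemma}\label{profile}
Let $0<\nu<1$ and $K_1>0$. There is $C$ such that the following holds for large $S_0$ and $S_0+4\ell+1\le S_1\le\infty$. If a solution satisfies $V>0$ and $|2\E-1+\nu^2|\le K_1e^{-(1-b)\xi}$ on $[S_0,S_1)$, then for some $c\in\R$
\[
|V(\xi)-V_\nu(\xi-c)|\le Ce^{-(1-b)\xi}\qquad\text{on }[S_0,S_1).
\]
\end{lemma}

\begin{proof}
By \eqref{trap}, the bounds \eqref{K} hold and $V\le1$. Consider a window $[S,S+4\ell+1]$ and put $\eta=e^{-(1-b)S}$. On this window
\begin{equation}\label{first}
4\dot V^2+2G=V^2-\nu^2+O(\eta),\qquad\int G\,d\xi=O(\eta),\qquad\ddot V\le1 .
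\end{equation}
Let $\Sigma$ be the part of the window where $V>1-\eta$. By \eqref{first} there is $c_0=c_0(\nu)>0$ such that $|\dot V|\ge c_0$ on $\Sigma$, except on a set of measure $O(\eta)$. Let $\mathcal I\subset\Sigma$ be an interval of length at most $c_0/2$. If $\dot V\ge c_0$ at a point of $\mathcal I$, then $\dot V\ge c_0/2$ on the part of $\mathcal I$ to its left. So this point lies within $2\eta/c_0$ of the left endpoint. Likewise, points where $\dot V\le-c_0$ lie within $2\eta/c_0$ of the right endpoint. Hence $|\mathcal I|=O(\eta)$, and every component of $\Sigma$ has length $O(\eta)$.

Outside $\Sigma$ we have $g(y)\le t-t^b$, so $G+G_v=O(\eta)$. On each component of the complement of $\Sigma$, \eqref{Veq} and \eqref{first} give $V=\nu\cosh((\xi-\xi_j)/2)+O(\eta)$ in $C^1$, for some $\xi_j$. At a point where $V$ enters $\Sigma$ we have $V=1-\eta$ and $\dot V\ge0$, so $\xi=\xi_j+\ell+O(\eta)$. Similarly $V$ leaves $\Sigma$ at $\xi_{j+1}-\ell+O(\eta)$. So there are boundedly many components, and $\xi_{j+1}-\xi_j=2\ell+O(\eta)$. We conclude that $V=V_\nu(\cdot-c_S)+O(\eta)$ on the window, for some $c_S$.

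Two windows with $|S-S'|\le1$ overlap in more than a period. Since $1-V_\nu(\ell+\xi)\ge c_1\operatorname{dist}(\xi,2\ell\mathbb Z)$ with $c_1>0$, we get $c_S-c_{S'}=O(\eta)$ modulo $2\ell$. These errors form a geometric series. It remains to let $c$ be the phase of the last window, or the limit of the phases if $S_1=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thR} for $q=2$]
Let $y$ be singular. By Proposition \ref{apriori}, $0<c\le V\le1$ for large $\xi$, so $\E\ge0$. By Lemma \ref{energy}, $\E=\E_\infty+O(t^{b-1})$ for some $\E_\infty$. For a radial solution, $Q=2e^{-t}F(y)$ in \eqref{P}. Since $\dot V=\sqrt t\,y'-V/2+o(1)$ and $G=2tQ+o(1)$, we find $2\E=1-4P+o(1)$. By Lemma \ref{invariant},
\[
2\E_\infty=1-\nu^2,\qquad\text{where }\nu:=2\sqrt{P_\infty}\in(0,1].
\]
If $\nu<1$, the asymptotic formula in 2) follows from Lemma \ref{profile} and \eqref{Veq}. If $\nu=1$, then $\dot v^2$, $G$ and $|v|$ are all $O(t^{b-1})$. For $\varphi=y-y_*$ this gives $\varphi=O(t^b\kappa)$ and, by \eqref{Ebound}, $E=O(t^{b-2})$. Proposition \ref{ystar} with $1<\sigma<2-b$ yields $y=y_*$. Conversely, $y_*=\sqrt t+O(t^{b-1/2})$.

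Next let $\nu\in(0,1)$ and $c\in\R$ be given. Solve the equation backwards from $S_n=c+2n\ell$, with $V(S_n)=\nu$ and $\dot V(S_n)=0$. By \eqref{trap} with $d=\nu^2/2$, Lemma \ref{energy} and continuity, the solution satisfies the hypotheses of Lemma \ref{profile} on $[S_0,S_n]$, with $S_0$ and $K_1$ independent of $n$. The resulting phases $c_n$ satisfy $V_\nu(S_n-c_n)\to\nu$, so $c_n\to c$ modulo $2\ell$. The Cauchy data at $S_0$ are bounded. A subsequence therefore converges to a singular solution with parameters $(\nu,c)$. This proves 2).

Finally, a singular solution with parameter $\nu$ has $V(S)>0$ and $2\E(S)<1-\nu^2/2$ for large $S$. So do all solutions with nearby Cauchy data. The errors in Lemma \ref{energy} are summable. Hence, by \eqref{trap} and continuity, these solutions satisfy $2\E\le1-\nu^2/4$ and $V\ge\nu/2$ for all $\xi\ge S$. This proves 4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
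The function $y_*$ is concave and strictly increasing as long as it is nonnegative. So $U_*$ has a first zero $\rho_*$, and $U_*'(\rho_*)<0$. The claim for $q>2$ follows from Theorem \ref{thR}.1). Let $q\le2$, and take Cauchy data $U(\rho)=0$, $U'(\rho)=\lambda$, with $(\rho,\lambda)$ close to $(\rho_*,U_*'(\rho_*))$. The solution is positive on $[\rho_*/2,\rho)$, and it is singular by Theorem \ref{thR}.4).
\end{proof}

\section{Symmetry result}

\begin{proof}[Proof of Theorem \ref{thS}]
We use the coordinates of \eqref{cyl}, and write $y=\av w$.

\emph{Step 1: gradient bound.} Proposition \ref{apriori}(iii) and \eqref{fF} give $e^{-t}f(w)\le C\kappa(t)$; as before, one distinguishes $w\ge\psi(t/2)$ and $w<\psi(t/2)$. In particular $w\le\psi(t)$ for large $t$. By \eqref{rep}, for $|x|=r$,
\[
r|\nabla u(x)|\le CN_0(r)+Cr^2\sup_{B_{r/2}(x)}f(u)\le C\kappa(t).
\]
Thus $|\nabla w|\le C\kappa$. Since $w$ is unbounded and $y$ is monotone, $w\to\infty$ uniformly in $\omega$.

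\emph{Step 2: limits of the linearized potential.} Let $z=\log(e^{-t}f'(w))$. By \eqref{fF} and Step 1,
\[
z\le C,\qquad|\nabla z|\le C,\qquad z_{tt}+z_{\omega\omega}=-(1+o(1))e^z+o(1).
\]
Let $t_n\to\infty$. Along a subsequence, either $z(t_n+\cdot,\cdot)\to-\infty$ locally uniformly, or it converges in $C^1_{loc}$ to a solution of $Z_{tt}+Z_{\omega\omega}+e^Z=0$ on the whole cylinder, with bounded gradient.

Consider the second case. The function $\av Z$ is concave and has bounded slope, so $\int e^Z<\infty$. Its slopes at $-\infty$ and $+\infty$ are therefore $m_-$ and $-m_+$ with $m_\pm>0$, and $\int\av{e^Z}\,dt=m_-+m_+$. Since $e^Z$ decays exponentially, $Z+m_+t$ is bounded as $t\to+\infty$. In the variable $x$, the function $\hat Z=Z+t-2(m_+-1)\log|x|$ is thus locally bounded. It solves $-\Delta\hat Z=|x|^{2m_+-2}e^{\hat Z}$ in $\R^2$, with total mass $4\pi(m_-+m_+)$. By (L), $m_-=m_+=:m$.

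Where $z$ is bounded we have $g(w)=t+O(\log t)$, and so $\av z'=-1+y'/\kappa+o(1)$. If $\theta\le\frac12$, Proposition \ref{apriori}(ii) gives $m_+\le1-c$. If $\theta>\frac12$, then \eqref{upper} gives $m_-\le q-1<1$. In both cases $m\le m_0<1$, with $m_0$ independent of the sequence. By (L) again, $Z$ does not depend on $\omega$, and after a translation
\[
e^Z=\frac{m^2}{2\cosh^2(mt/2)} .
\]
The operator $-\partial_t^2-e^Z$ has the ground state $1/\cosh(mt/2)$, with eigenvalue $-m^2/4$. On functions with zero mean in $\omega$ we have $-\partial_\omega^2\ge\frac14$. On such functions, therefore,
\[
-\partial_t^2-\partial_\omega^2-e^Z\ge4\beta^2,\qquad\beta:=\tfrac14\sqrt{1-m_0^2}.
\]
The same holds in the first case, with $e^Z$ replaced by $0$.

\emph{Step 3: exponential decay.} Let $\mathcal Q(\phi)=\iint\big(|\nabla\phi|^2-e^z\phi^2\big)$, for functions $\phi$ with $\av\phi\equiv0$. Fix $\Lambda>0$. By Step 2, $\mathcal Q(\phi)\ge3\beta^2\iint\phi^2$ if $\phi$ is supported in a strip $T\le t\le T+\Lambda$ with $T$ large. Take functions $\chi_j(t)$, supported in intervals of length $\Lambda$, with $\sum\chi_j^2=1$ and $\sum\chi_j'^2\le C\Lambda^{-2}$. Then $\mathcal Q(\phi)=\sum\mathcal Q(\chi_j\phi)-\iint\sum\chi_j'^2\phi^2$. Choosing $\Lambda$ large, we find $t_1$ such that
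\[
\mathcal Q(\phi)\ge2\beta^2\iint\phi^2\qquad\text{if }\phi\text{ is supported in }\{t\ge t_1\}.
\]
The function $\zeta=w_\omega$ is bounded, has zero mean, and solves $\zeta_{tt}+\zeta_{\omega\omega}+e^z\zeta=0$. Let $\chi(t)$ be continuous, zero for $t\le t_1$, linear on $[t_1,t_1+1]$, and equal to $\min(e^{\beta t},e^{\beta(2n-t)})$ afterwards. Then
\[
2\beta^2\iint\chi^2\zeta^2\le\mathcal Q(\chi\zeta)=\iint\chi'^2\zeta^2\le C+\beta^2\iint\chi^2\zeta^2 .
\]
Letting $n\to\infty$ and using local elliptic estimates, we get $\zeta=O(e^{-\beta t})$. Hence $w-y=O(e^{-\beta t})$.

\emph{Step 4: the radial solution.} Suppose that $w-y=O(e^{-\lambda t})$ for some $\lambda>0$. Since $e^z$ is bounded, $y''+e^{-t}f(y)=O(e^{-\lambda t})$. By Jensen's inequality, $p_0:=e^{-t}f'(y)\le-y''/\kappa$. As $0\le y'\le C\kappa$, it follows that $\int_T^{2T}p_0\le C$. Hence $\int_t^\tau p_0\le C+C\log(\tau/t)$ for $\tau\ge t$.

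Let $Y_n$ solve \eqref{ode} with the Cauchy data of $y$ at $t=n$. Put $d=Y_n-y$ and $\mathcal N=\frac\lambda2|d|+|d'|$. As long as $|d|\le\kappa$, we have $|d''|\le Cp_0|d|+Ce^{-\lambda t}$, and therefore
\[
|\mathcal N'|\le\Big(\frac\lambda2+Cp_0\Big)\mathcal N+Ce^{-\lambda t},\qquad
\mathcal N(t)\le C\int_t^ne^{\lambda(\tau-t)/2}\Big(\frac\tau t\Big)^Ce^{-\lambda\tau}\,d\tau\le Ce^{-\lambda t}.
\]
This bound thus holds on $[t_2,n]$, with $t_2$ independent of $n$. In the limit we obtain a solution $Y$ of \eqref{ode} with $w-Y=O(e^{-\lambda t})$. The same estimate without the source term shows that two solutions of \eqref{ode} which are exponentially close to $y$ coincide. So $Y$ is unique and does not depend on $\lambda$. Put $U(r)=Y(t)$. This is a radial singular solution.

\emph{Step 5: the rate.} By Proposition \ref{apriori} and \eqref{noncrit}, $c\kappa\le Y'\le C\kappa$. Let $p_1=e^{-t}f'(Y)$. Then $|e^z-p_1|\le Ce^{-\beta t}/\kappa\le Ce^{-\beta t/2}$. The equation for $\zeta$ shows that $\Theta=\av{\zeta^2}^{1/2}$ satisfies, in the sense of distributions,
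\[
\Theta''\ge\big(\tfrac14-p_1-Ce^{-\beta t/2}\big)\Theta .
\]
The function $X=e^{t/2}Y'$ solves $X''=(\frac14-p_1)X$, and $t^{-2}\le e^{-t/2}X\le1$ for large $t$. Hence
\[
\big(X^2(\Theta/X)'\big)'\ge-Ce^{-\beta t/2}X\Theta,\qquad\Theta/X\to0 .
\]
Suppose that $\Theta=O(e^{-\lambda t})$. Integrate this inequality from a fixed point to $t$, divide by $X^2$, and integrate from $t$ to $\infty$. The result is
\[
\Theta\le Ct^5\big(e^{-t/2}+e^{-(\lambda+\beta/2)t}\big).
\]
After finitely many repetitions we get $\Theta=O(e^{-\lambda t})$ for every $\lambda<\frac12$. By elliptic estimates and Step 4, $w-Y=O(e^{-\lambda t})$ for every $\lambda<\frac12$. Since $|x|=2e^{-t/2}$, the theorem is proved.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AP} F.V. Atkinson and L.A. Peletier, Ground states and Dirichlet problems for $-\Delta u=f(u)$ in $\R^2$, Arch. Rational Mech. Anal. 96 (1986), 147--165.

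\bibitem{BV} M.-F. Bidaut-V\'eron and L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, Invent. Math. 106 (1991), 489--539.

\bibitem{BL} H. Brezis and P.-L. Lions, A note on isolated singularities for linear elliptic equations, Adv. in Math. Suppl. Stud. 7A (1981), 263--266.

\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CGS} L.A. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CL} W. Chen and C. Li, Classification of solutions of some nonlinear elliptic equations, Duke Math. J. 63 (1991), 615--622.

\bibitem{dFR} D.G. de Figueiredo and B. Ruf, Existence and non-existence of radial solutions for elliptic equations with critical exponent in $\R^2$, Comm. Pure Appl. Math. 48 (1995), 639--655.

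\bibitem{dPGM} M. del Pino, I. Guerra and M. Musso, A supercritical problem in dimension two, arXiv:2609.22413.

\bibitem{DGP} R. Dhanya, J. Giacomoni and S. Prashanth, Isolated singularities for the exponential type semilinear elliptic equation in $\R^2$, Proc. Amer. Math. Soc. 137 (2009), 4099--4107.

\bibitem{FIRT1} Y. Fujishima, N. Ioku, B. Ruf and E. Terraneo, Singular solutions of semilinear elliptic equations with exponential nonlinearities in 2-dimensions, J. Funct. Anal. (2025).

\bibitem{FIRT2} Y. Fujishima, N. Ioku, B. Ruf and E. Terraneo, Non-uniqueness of mild solutions for 2d-heat equations with singular initial data, arXiv:2504.10966.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{HM} K. Hisa and Y. Miyamoto, Non-uniqueness of positive solutions for supercritical semilinear heat equations without scale invariance, arXiv:2510.27098.

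\bibitem{IKNW} S. Ibrahim, H. Kikuchi, K. Nakanishi and J. Wei, Non-uniqueness for an energy-critical heat equation on $\R^2$, Math. Ann. 380 (2021), 317--348.

\bibitem{IRT} N. Ioku, B. Ruf and E. Terraneo, Non-uniqueness for a critical heat equation in two dimensions with singular data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 2027--2051.

\bibitem{KK} H. Kikuchi and K. Kumagai, Singular solutions and bifurcation diagram of semilinear elliptic equations with general nonlinearity in two dimensions, arXiv:2511.08961.

\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, Refined asymptotics for constant scalar curvature metrics with isolated singularities, Invent. Math. 135 (1999), 233--272.

\bibitem{K} K. Kumagai, Bifurcation diagrams of semilinear elliptic equations for supercritical nonlinearities in two dimensions, arXiv:2404.04019.

\bibitem{MM} J.B. McLeod and K.B. McLeod, The critical Sobolev exponent in two dimensions, Proc. Roy. Soc. Edinburgh Sect. A 109 (1988), 1--15.

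\bibitem{N} D. Naimen, Concentration and oscillation analysis of positive solutions to semilinear elliptic equations with exponential growth in a disc, arXiv:2404.01634.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.

\bibitem{PT} J. Prajapat and G. Tarantello, On a class of elliptic problems in $\R^2$: symmetry and uniqueness results, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 967--985.

\end{thebibliography}
\end{document}
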